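# Statistics of extremes under random censoring: necessary and sufficient conditions for asymptotic normality

Claude

*Autonomous unpublished manuscript*

We study the Hill, moment, *UH* and maximum likelihood estimators of the extreme value index, adapted to random censoring by Einmahl, Fils-Villetard and Guillou (2008). Assuming only that the lifetime and censoring distributions are in max-domains of attraction, we obtain necessary and sufficient conditions for these estimators to be asymptotically normal, and we determine the form of all their limit laws. No second-order condition, density or continuity is required. The limiting proportion of censoring and the intermediate sequence are arbitrary.

## 1. Introduction

Let $X$ be a lifetime with distribution function (df) $F$, and let $Y$ be an independent censoring time with df $G$. We observe $n$ independent copies of

$$Z=X\wedge Y\quad\text{and}\quad \delta=\mathbb 1_{\{X\le Y\}},$$

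and we wish to estimate the extreme value index $\gamma_1$ of $F$. A standard method is to compute a classical estimator from the $k$ largest $Z$'s and to divide it by the fraction of these observations that are uncensored.

Beirlant *et al.* (2007) studied this method with deterministic thresholds. Einmahl, Fils-Villetard and Guillou (2008), henceforth EFG, proved asymptotic normality for four such estimators. Their Theorem 1 assumes densities for $F$ and $G$, a second-order condition on the df $H$ of $Z$, and a positive limit for $p(z)=\mathbb P(\delta=1\mid Z=z)$. It also imposes two rate conditions on $p(\cdot)$. For the Hill estimator, Brahimi *et al.* (2015) replaced these assumptions by second-order conditions on both $F$ and $G$, taken to be continuous. They also proposed working with a tail average of $p(\cdot)$, as we do below. Different estimators, based on Kaplan–Meier integrals, are studied in Beirlant *et al.* (2019), Bladt and Rodionov (2023) and Necir *et al.* (2026). All these papers give sufficient conditions.

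The aim of this paper is to find the exact conditions. We show that the normalized error of each of the four estimators behaves like a normal variable plus an independent term. This term is an explicit bias function evaluated at the random threshold. The conclusion of EFG then turns out to be equivalent to one bias condition and one local condition, in each of which the contributions of $Z$ and $\delta$ may cancel. For maximum likelihood, a condition on the fitted endpoint is also necessary in part of the range. As a consequence, the adapted Hill estimator needs no second-order condition on $G$ at all.

Several ideas come from the uncensored theory. The Hill estimator was studied under first-order conditions by Csörgő and Mason (1985), and Csörgő and Viharos (1995) showed that it need not be asymptotically normal. Conditioning on the threshold is classical; see, for example, Segers (2001). Drees (1998) treats estimators as differentiable functionals of the tail quantile function. For maximum likelihood we use the one-parameter reduction in Grimshaw (1993). Zhou (2009, 2010) proved consistency of that estimator for indices above $-1$, and extended its asymptotic normality, under a second-order condition, to indices in $(-1,-\frac12]$.

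Section 2 contains the estimators, the results and the proofs. Examples are given in Section 3.

## 2. Estimators and main results

Write $D(G_\gamma)$ for the max-domain of attraction with index $\gamma$. Let $\overline F=1-F$, and let $\tau_F$ be the right endpoint of $F$. Throughout, we assume that

$$F\in D(G_{\gamma_1}),\qquad G\in D(G_{\gamma_2}),\qquad \tau_F\le\tau_G. \tag{1}$$

If $\tau_F>\tau_G$, the tail of $F$ is not identifiable. Assumption (1) includes the three cases of EFG:

- case 1: $\gamma_1,\gamma_2>0$;
- case 2: $\gamma_1,\gamma_2<0$ and $\tau_F=\tau_G$;
- case 3: $\gamma_1=\gamma_2=0$ and $\tau_F=\tau_G=\infty$.

Define

$$Q(s)=H^{\leftarrow}(1-s),\qquad P(s)=\frac1s\int_0^s p(Q(u))\,du .$$

**Lemma 1.** *Under (1), $H\in D(G_\gamma)$ for some $\gamma$. Moreover, either $\gamma_1=\gamma=0$, or $P(s)\to p\in[0,1]$ as $s\downarrow0$ and $\gamma=p\gamma_1$.*

Theorem 1 uses (1) only through this lemma. If $\gamma_1=0$, every term with a factor $\gamma_1$ is read as $0$, and $p$ need not exist. We fix a positive function $a$ such that, as $s\downarrow0$,

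$$\frac{Q(su)-Q(s)}{a(s)}\to\frac{u^{-\gamma}-1}{\gamma},\qquad u>0.$$

Let $Z_{1,n}\le\dots\le Z_{n,n}$ be the order statistics, with ties broken at random, and let $\delta_{[i,n]}$ be the corresponding indicators. Let $k=k_n$ satisfy $k\to\infty$ and $k/n\to0$. Put

$$M_k^{(j)}=\frac1k\sum_{i=1}^k\Big(\log\frac{Z_{n-i+1,n}}{Z_{n-k,n}}\Big)^j,\qquad UH_i=Z_{n-i,n}M_i^{(1)}.$$

The estimators of Hill (1975), Dekkers *et al.* (1989) and Beirlant *et al.* (1996) are

$$\widehat\gamma^{(H)}=M_k^{(1)},\qquad \widehat\gamma^{(M)}=M_k^{(1)}+1-\frac12\Big(1-\frac{(M_k^{(1)})^2}{M_k^{(2)}}\Big)^{-1},\qquad \widehat\gamma^{(UH)}=\frac1k\sum_{i=1}^k\log\frac{UH_i}{UH_{k+1}}.$$

The estimator $\widehat\gamma^{(ML)}$ is the shape parameter at a consistent stationary point of the generalized Pareto likelihood of the $k$ excesses over $Z_{n-k,n}$; see Drees *et al.* (2004). To be definite, we take the stationary point whose shape is closest to $\gamma$. Lemma 3 shows that every consistent choice agrees with this one with probability tending to one. Undefined quantities are set equal to $0$.

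If $\widehat\gamma$ is one of these estimators, its adapted version is

$$\widehat\gamma^{(c)}=\frac{\widehat\gamma}{\widehat p},\qquad\text{where }\widehat p=\frac1k\sum_{i=1}^k\delta_{[n-i+1,n]}.$$

We study

$$R_n=\sqrt k\,(\widehat\gamma-\gamma_1\widehat p\,)=\sqrt k\,\widehat p\,(\widehat\gamma^{(c)}-\gamma_1).$$

Set $v=\sigma^2+\gamma_1^2p(1-p)$, with $\sigma^2$ as in the table below. If $p>0$, then $\widehat p\to p$ in probability, so $R_n\xrightarrow{d}\mathcal N(\lambda,v)$ is equivalent to

$$\sqrt k(\widehat\gamma^{(c)}-\gamma_1)\xrightarrow{d}\mathcal N(\lambda/p,\;v/p^2).$$

This is the conclusion of EFG. The table also gives the range of $\gamma$ considered for each estimator, and a constant $\kappa$. For the moment and *UH*-estimators we assume, as usual, that $\tau_H>0$.

| Estimator | Range | $\sigma^2$ | $\kappa$ |
|---|---|---|---|
| Hill | $\gamma>0$ | $\gamma^2$ | $\gamma$ |
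| moment, *UH* | $\gamma\ge0$ | $1+\gamma^2$ | $\gamma-1$ |
| moment | $\gamma<0$ | $\frac{(1-\gamma)^2(1-2\gamma)(1-\gamma+6\gamma^2)}{(1-3\gamma)(1-4\gamma)}$ | $-(1-\gamma)(1-2\gamma)$ |
| *UH* | $\gamma<0$ | $\frac{(1-\gamma)(1+\gamma+2\gamma^2)}{1-2\gamma}$ | $\gamma-1$ |
| *ML* | $\gamma>-\frac12$ | $(1+\gamma)^2$ | $-(1+\gamma)$ |
| *ML* | $-1<\gamma<-\frac12$ | $\gamma^2$ | $\gamma$ |

Like EFG, we do not treat the *ML*-estimator at $\gamma=-\frac12$.

Some deterministic quantities are needed for the main result. Let $m$ be the number of order statistics used: $m=k+2$ for the *UH*-estimator and $m=k+1$ otherwise. Let $T_k(s)$ be the value of $\widehat\gamma$ when $Z_{n-i+1,n}$ is replaced by $Q(si/m)$ for $i=1,\dots,m$. For the *ML*-estimator, let $\tau_k(s)\le\infty$ be the right endpoint of the generalized Pareto tail fitted to these numbers. For $x\in\mathbb R$, put $s_n=m/n$, $s_n(x)=s_n(1+x/\sqrt m)$ and

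$$\beta_n(x)=\sqrt k\,\big\{T_k(s_n(x))-\gamma_1P(s_n(x))\big\},$$

$$q_n(x)=\sqrt m\,\frac{Q(s_n)-Q(s_n(x))}{a(s_n)}-x,\qquad d_n(x)=\int_0^x\big\{p(Q(s_n(y)))-p\big\}\,dy .$$

We will use the endpoint condition

$$n\overline H\big(\tau_k(s_n(x))\big)\to0\qquad\text{for all }x\in\mathbb R. \tag{E}$$

*Condition (E) concerns only the ML-estimator with $-\frac12<\gamma\le0$. In all other cases it is void.*

**Theorem 1.** *Assume (1), and let $N$ and $\xi$ be independent standard normal variables. The following statements hold for each of the four estimators.*

(i) *Under (E),*

$$\sup_y\big|\mathbb P(R_n\le y)-\mathbb P(\sqrt v\,N+\beta_n(\xi)\le y)\big|\to0 .$$

(ii) *$R_n$ converges in distribution if and only if (E) holds and $\beta_n(\xi)$ converges in distribution to some law $\mu$. The limit of $R_n$ is then $\mathcal N(0,v)*\mu$. In particular, $R_n\xrightarrow{d}\mathcal N(\lambda,v)$ if and only if (E) holds and $\beta_n(\xi)\to\lambda$ in probability.*

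(iii) *Let $\kappa\ne0$. Then $R_n\xrightarrow{d}\mathcal N(\lambda,v)$ if and only if (E) holds at $x=0$,*

$$\sqrt k\,\{T_k(s_n)-\gamma_1P(s_n)\}\to\lambda \tag{2}$$

*and*

$$\kappa q_n(x)-\gamma_1d_n(x)\to0\qquad\text{for all }x\in\mathbb R. \tag{3}$$

We have $\kappa=0$ only for the moment and *UH*-estimators at $\gamma=1$, and there (ii) is the criterion. By Cramér's decomposition theorem, the limit in (ii) is normal exactly when $\mu$ is normal or degenerate. Example 5 shows that every $\mu$ can occur.

The two rate conditions of EFG, numbered (14) and (15) there, are

$$\frac1{\sqrt k}\sum_{i=1}^k\{p(Q(i/n))-p\}\to\alpha_2,\qquad \sqrt k\sup_{s\le k/n,\ |s-s'|\le C\sqrt k/n}|p(Q(s))-p(Q(s'))|\to0\quad\text{for all }C>0. \tag{4}$$

Their second-order condition serves to make the unadapted estimator asymptotically normal. Given that property, the exact replacement for (4) is as follows.

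**Corollary 1.** *Let $\gamma_1\neq0$ and suppose that $\sqrt k(\widehat\gamma-\gamma)\xrightarrow{d}\mathcal N(\alpha,\sigma^2)$. Then $R_n\xrightarrow{d}\mathcal N(\alpha-\gamma_1\alpha_2,v)$ if and only if*

$$\sqrt k\,(P(s_n)-p)\to\alpha_2\qquad\text{and}\qquad d_n(x)\to0\ \text{ for all }x. \tag{5}$$

The second part of (5) is automatic if $p(z)\to p$, as in EFG. The second part of (4) allows the sum in (4) to be replaced by the integral in (5). Hence Corollary 1 contains cases 1 and 2 of the theorem of EFG. In case 3 we simply have $R_n=\sqrt k\,\widehat\gamma$.

We next give conditions on $F$ and $G$ themselves. Put $z(t)=t$ in case 1 and $z(t)=\tau_H-1/t$ in case 2, and define $t_n$ by $z(t_n)=Q(s_n)$. Let

$$\ell_1(t)=t^{1/|\gamma_1|}\overline F(z(t)),\qquad \ell_2(t)=t^{1/|\gamma_2|}\overline G(z(t)).$$

For $\rho_j\le0$ and a function $A_j\to0$ of constant sign, consider the condition

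$$\lim_{t\to\infty}\frac{\log\ell_j(ty)-\log\ell_j(t)}{A_j(t)}=\int_1^yu^{\rho_j-1}du\quad(y>0),\qquad \sqrt k\,A_j(t_n)\to\lambda_j\in\mathbb R. \tag{6}$$

**Corollary 2.** (a) *In cases 1 and 2, if (6) holds for $j=1,2$, then (5) holds with*

$$\alpha_2=|\gamma|\Big(\frac{p\lambda_2}{1-\rho_2|\gamma|}-\frac{(1-p)\lambda_1}{1-\rho_1|\gamma|}\Big).$$

(b) *In case 1, suppose that (6) holds for $j=1$. Then, with no further assumption on $G$, the adapted Hill estimator satisfies*

$$\sqrt k(\widehat\gamma^{(c)}-\gamma_1)\xrightarrow{d}\mathcal N\Big(\frac{\gamma_1^2\lambda_1}{1-\rho_1\gamma},\frac{\gamma_1^2}{p}\Big).$$

Part (b) removes the continuity assumption, and the second-order and rate conditions on $G$, from the result of Brahimi *et al.* (2015). Bladt and Rodionov (2023) also need no second-order condition on $G$ for their Kaplan–Meier version of the Hill estimator, but that result requires $p>\frac12$.

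**Proof of Lemma 1.** If $\tau_F<\tau_G$, then $\overline H(t)\sim\overline G(\tau_F-)\overline F(t)$ as $t\uparrow\tau_F$, and

$$\mathbb P(\delta=0\mid Z>t)\le\mathbb P(Y<\tau_F\mid Y>t)\to0.$$

So $\gamma=\gamma_1$, and we take $p=1$.

Now let $\tau_F=\tau_G=\tau$. Given $Z>t$, the variables $(X-t)/a_F(t)$ and $(Y-t)/a_G(t)$ are independent and have generalized Pareto limits, for suitable functions $a_F$ and $a_G$. Here $a_F(t)/t\to\gamma_1$ if $\tau=\infty$, and $a_F(t)/(\tau-t)\to-\gamma_1$ if $\tau<\infty$. The same holds for $a_G$ and $\gamma_2$; see de Haan and Ferreira (2006), Section 1.2.

If $(\gamma_1,\gamma_2)\ne(0,0)$, it follows that $a_G/(a_F+a_G)\to p:=\gamma_2/(\gamma_1+\gamma_2)$. Hence $\mathbb P(\delta=1\mid Z>t)\to p$, and $(Z-t)(1/a_F+1/a_G)$ has a generalized Pareto limit with index $p\gamma_1$. If $\gamma_1=\gamma_2=0$, the last variable has a standard exponential limit.

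Finally, $H\in D(G_\gamma)$ implies $\overline H(Q(s))\sim s$, so that $P(s)-\mathbb P(\delta=1\mid Z>Q(s))\to0$. $\square$

We now prepare the proof of Theorem 1. Under (1), the tail quantile process need not be bounded in the supremum norm. We therefore linearize the estimators in a weighted $\ell^1$-norm.

Let $s\sim s_n$ be deterministic, and write $\gamma_+=\max(\gamma,0)$ and $\gamma_-=\min(\gamma,0)$. For $0<u\le2$, put

$$f(u)=\frac{Q(su)-Q(s)}{a(s)},\qquad g=\gamma,\qquad\text{for the }ML\text{-estimator},$$

$$f(u)=\frac{\log Q(su)-\log Q(s)}{c},\qquad c=\frac{a(s)}{Q(s)},\qquad g=\gamma_-,\qquad\text{for the other three}.$$

We use three standard facts; see de Haan and Ferreira (2006), Section 3.5 and Appendix B. First, $c\to\gamma_+$. Second, $f(u)\to\varphi(u):=(u^{-g}-1)/g$ locally uniformly. Third, the denominator of $f$ is regularly varying in $s$ with index $-g$. Potter's bounds then give, for $\vartheta\in(0,1)$, $\eta>0$ and large $n$,

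$$C^{-1}u^{-g+\eta}\le f(\vartheta u)-f(u)\le Cu^{-g-\eta},\qquad 0<u\le2, \tag{7}$$

where $C=C(\vartheta,\eta)$. We always take $\eta$ sufficiently small.

Let $u_i=i/m$. We compare this grid with a grid $U_1<\dots<U_m$ of one of two types:

- (a) $U_i=S_i/S_m$, where $S_i$ are the partial sums of one sequence of independent standard exponential variables. Then $U_1,\dots,U_{m-1}$ are uniform order statistics and $U_m=1$.
- (b) $U_i=(1+x_n/\sqrt m)u_i$, where $x_n$ is a bounded sequence.

Put

$$y_i=f(u_i),\qquad y_i^*=f(U_i),\qquad z=z(\theta)=(1-\theta)y+\theta y^*,\qquad E_i=z_i-z_m,$$

for $0\le\theta\le1$. Note that $y_m=0$. Below, $K$ denotes a finite, possibly random, constant that does not depend on $n$, $i$ or $\theta$. Statements about $z$ hold almost surely, for large $n$ and uniformly in $\theta$.

For both grids, $K^{-1}\le U_i/u_i\le K$, $U_{\lfloor i/2\rfloor}\le(1-K^{-1})U_i$ and $\max_i|U_i-u_i|\to0$. For (a), this follows from the strong law of large numbers. So by (7), for every $\varepsilon>0$,

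$$\max_{i\ge\varepsilon m}|z_i-\varphi(u_i)|\to0,\qquad K^{-1}u_i^{-g+\eta}\le z_{\lfloor i/2\rfloor}-z_i\le Ku_i^{-g-\eta}\ \ (i\ge2),\qquad 0\le E_i\le Ku_i^{-g_+-\eta}. \tag{8}$$

Let $T(z)$ be the estimator written as a function of the normalized data $z$. Thus $T(y)=T_k(s)$. The property that we need is that, for some $b\in(0,\frac12)$, some continuous function $J$ on $(0,1]$ and every $\varepsilon>0$,

$$\max_{\varepsilon m\le i<m}|m\,\partial_iT(z)-J(u_i)|\to0,\qquad |m\,\partial_iT(z)|\le Ku_i^{g-b}\ \ (i<m),\qquad\partial_mT(z)\to-\kappa. \tag{9}$$

This implies $|J(u)|\le Cu^{g-b}$. Define

$$B_n(u)=m^{-1/2}\sum_{i<m}(\mathbb 1_{\{U_i<u\}}-\mathbb 1_{\{u_i<u\}}).$$

**Lemma 2.** *For every $b<\frac12$,*

$$m^{-1/2}\sum_{i<m}u_i^{g-b}|y^*_i-y_i|=O_{\mathbb P}(1). \tag{10}$$

*If (9) holds, then*

$$\sqrt m\,\{T(y^*)-T(y)\}=\int_0^1J(u)B_n(u)u^{-g-1}du-(\kappa+o_{\mathbb P}(1))\sqrt m\,y_m^*+o_{\mathbb P}(1). \tag{11}$$

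**Proof.** Let $\nu=-df$, a positive measure on $(0,2]$. Then

$$y_i^*-y_i=\int(\mathbb 1_{\{U_i<u\}}-\mathbb 1_{\{u_i<u\}})\,\nu(du).$$

Fix $u$. The integrand is nonzero only for those $i$ for which $u$ lies between $U_i$ and $u_i$. It has the same sign for all such $i$, because both grids are increasing. Hence, for any numbers $J_i$,

$$m^{-1/2}\sum_{i<m}J_i(y_i^*-y_i)=\int J^*(u)B_n(u)\,\nu(du), \tag{12}$$

where $J^*(u)$ is the average of $J_i$ over these indices. The same identity holds with $|y_i^*-y_i|$ and $|B_n|$. The indices involved satisfy $K^{-1}\le u_i/u\le K$, and $u_i-u\to0$ uniformly.

For both grids, $\mathbb E|B_n(u)|\le C\sqrt u$ and $\sup|B_n|=O_{\mathbb P}(1)$. Also, $B_n$ vanishes beyond $1+o(1)$. Splitting $(0,\varepsilon]$ into dyadic intervals and using (7), we get

$$\mathbb E\int_{(0,\varepsilon]}u^{g-b}|B_n(u)|\,\nu(du)\le C\varepsilon^{1/2-b-\eta}.$$

The same bound holds with $u^{-g-1}du$ in place of $\nu$. Since $\nu((\varepsilon,2])$ is bounded, (10) follows.

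Now take $J_i=m\int_0^1\partial_iT(z(\theta))\,d\theta$. The left side of (11) equals (12) minus $(\kappa+o(1))\sqrt m\,y_m^*$. We have $|J^*(u)|\le Ku^{g-b}$. So the contribution of $(0,\varepsilon]$ to (12) is negligible as $n\to\infty$ and then $\varepsilon\downarrow0$. The contribution of $(1-\varepsilon,2]$ is also negligible, because $\lim\nu((1-\varepsilon,1+\varepsilon])=O(\varepsilon)$.

On $[\varepsilon,1-\varepsilon]$, we may replace $J^*$ by $J$, and $\nu$ converges weakly to $u^{-g-1}du$. On this interval $B_n$ is asymptotically equicontinuous: it converges weakly to a Brownian bridge for grid (a), and it equals $-x_nu+o(1)$ for grid (b). This proves (11). $\square$

**Lemma 3.** *For the ML-estimator, there is a stationary point whose shape tends to $\gamma$ uniformly in $\theta$, and it is eventually unique. Property (9) holds for all four estimators, with one restriction. For the ML-estimator with $-\frac12<\gamma\le0$, it holds uniformly over those $\theta$ for which*

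$$1+tE_1\ge m^{\gamma-3\eta}, \tag{13}$$

*where $t=t(z)$ is the fitted ratio of shape to scale. Over the same $\theta$,*

$$|m\,\partial_it|\le Ku_i^{\gamma-b}\ \ (i<m),\qquad\partial_mt\to1+3\gamma+\gamma^2. \tag{14}$$

*In all cases, with $\psi(w)=\int_w^1J(u)u^{-g-1}du$ and $W$ uniform on $(0,1)$,*

$$\int_0^1J(u)u^{-g}du=\kappa,\qquad\operatorname{Var}\psi(W)=\sigma^2. \tag{15}$$

**Proof.** We find $J$ explicitly in each case. The identities (15) then follow by elementary integration. A bar denotes an average over $i\le k$.

*Hill and moment estimators.* For the Hill estimator, $T=c\overline E$, so $J=\gamma$. For the moment estimator,

$$T=c\overline E+\frac12-\frac{\overline E^2}{2\varsigma},\qquad\varsigma=\overline{E^2}-\overline E^2.$$

By (8), $\overline E\to(1-g)^{-1}$ and $\varsigma\to(1-g)^{-2}(1-2g)^{-1}$. Moreover,

$$k\,\partial_iT=c-\frac{\overline E}\varsigma+\frac{\overline E^2}{\varsigma^2}(E_i-\overline E),\qquad\partial_mT=-c+\frac{\overline E}\varsigma.$$

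So (9) holds with $b=\eta$ and $J=\kappa+(1-g)^2(1-2g)^2\{\varphi-(1-g)^{-1}\}$.

*UH-estimator.* Put $h_i=i^{-1}\sum_{j\le i}z_j-z_{i+1}$. Then

$$T=\frac1k\sum_{i\le k}(cz_{i+1}+\log h_i)-cz_m-\log h_{k+1}.$$

Thus $\partial_mT=1/h_{k+1}-c$ and, for $j\le k+1$,

$$k\,\partial_jT=\mathbb 1_{\{j\ge2\}}\Big(c-\frac1{h_{j-1}}\Big)+\sum_{i=j}^k\frac1{ih_i}-\frac{k}{(k+1)h_{k+1}}.$$

By (8), $h_i\ge\frac12(z_{\lfloor(i+1)/2\rfloor}-z_{i+1})\ge K^{-1}u_i^{-g+\eta}$. Also, $h_i-u_i^{-g}/(1-g)\to0$ uniformly for $i\ge\varepsilon m$. So (9) holds with $b=\eta$ and

$$J(u)=\gamma_++(1-g)\Big(\int_u^1w^{g-1}dw-u^g-1\Big).$$

*ML-estimator: the likelihood equation.* For $t>-1/E_1$, put

$$w_i=\frac1{1+tE_i},\qquad I_j(E)=\int_0^E\frac{r^j\,dr}{(1+tr)^{j+1}},\qquad M(t)=\overline{I_0(E)}.$$

Then $-M'=\overline{I_1(E)}$ and $M''=2\,\overline{I_2(E)}$. For a given ratio $t$ of shape to scale, the likelihood is stationary in the scale only at the value $M(t)$. The corresponding shape is

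$$\Gamma(t)=tM(t)=\overline{\log(1+tE)},$$

which is increasing in $t$. The profile log-likelihood is $-k(\log M+\Gamma+1)$. So the stationary points with $\Gamma>-1$ are the roots of

$$\Psi(t)=-M'-\frac{M^2}{1+\Gamma}.$$

At a root, $\Gamma'=M/(1+\Gamma)$ and $\overline w=1/(1+\Gamma)$.

Consider any sequence of admissible values $t\to\gamma$. Then $w_i-u_i^\gamma\to0$ uniformly for $i\ge\varepsilon m$, and

$$w_i\le Ku_i^{\gamma-2\eta},\qquad i\ge2. \tag{16}$$

If $\gamma\le0$, this follows from (8) and the inequality $1+tE_i\ge(E_j-E_i)/E_j$ with $j=\lfloor i/2\rfloor$. If $\gamma>0$, it follows from $E_i\ge z_i-z_{2i}$ for $2i\le m$, and it then holds for $i=1$ as well.

We have $I_j(E_i)\le(E_iw_i)^jI_0(E_i)$. Also, $I_0(E_i)\le K\log(2/u_i)$ if $\gamma>0$, and $I_0(E_i)\le E_i(1+\log_+w_i)$ in general. By dominated convergence and Fatou's lemma, the contributions of the terms $i\ge2$ to $M$, $-M'$ and $M''$ tend to

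$$1,\qquad\frac1{1+\gamma},\qquad\frac4{(1+\gamma)(1+2\gamma)}. \tag{17}$$

The last limit is to be read as $\infty$ if $\gamma<-\frac12$. The terms with $i=1$ are nonnegative. The one in $M$ is negligible if $w_1\le k^2$. All three are negligible if $\gamma>0$, or if $-\frac12<\gamma\le0$ and (13) holds.

*ML-estimator: uniqueness and existence.* Fix $t>\gamma$; if $\gamma>0$, any fixed $t>0$ is allowed. By (8), $\Gamma(t)$ and $\Psi(t)$ converge to their values $\Gamma_\infty(t)$ and $\Psi_\infty(t)$ under the law of $\varphi(W)$. The function $\Gamma_\infty$ is strictly increasing, $\Gamma_\infty(\gamma)=\gamma$ and $\Psi_\infty(\gamma)=0$. If $\gamma\le0$, (8) also gives $-1/E_1\to\gamma$. Hence $\Gamma(t)\to\gamma$ implies $t\to\gamma$.

At any sequence of roots with $\Gamma\to\gamma$, we have $w_1\le k\overline w=O(k)$. Therefore $M\to1$, and the equation $\Psi=0$ gives $-M'\to1/(1+\gamma)$. It follows that

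$$-\Psi'=M''-\frac{3+2\gamma}{(1+\gamma)^3}+o(1).$$

By (17), $\liminf(-\Psi')\ge L$, where $L=(1+\gamma)^{-3}(1+2\gamma)^{-1}$ if $\gamma>-\frac12$, and $L=\infty$ otherwise. Between two such roots there would be a root with $\Psi'\ge0$. This proves uniqueness.

The same calculation gives $\Psi_\infty'(\gamma+)=-L$. So $\Psi_\infty<0$ just to the right of $\gamma$. If $\gamma>0$, then also $\Psi_\infty>0$ just to the left of $\gamma$. If $\gamma\le0$, define $t_*$ by $1+t_*E_1=k^{-2}$. Then $t_*\to\gamma$, $M(t_*)\to1$ and

$$-|t_*|M'(t_*)=\Gamma'(t_*)-M(t_*)\ge kE_1-M(t_*)\to\infty.$$

So $\Gamma(t_*)\to\gamma$ and $\Psi(t_*)\to\infty$. In both cases there is a root with $\Gamma\to\gamma$.

These arguments apply along every sequence of values of $\theta$, so the conclusions are uniform in $\theta$. By uniqueness and the implicit function theorem, the root depends smoothly on $\theta$.

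*ML-estimator: the gradient.* Implicit differentiation gives, for $i\le k$,

$$k\,\partial_it=\frac1{|\Psi'|}\Big(E_iw_i^2-\frac{M(2+\Gamma)}{(1+\Gamma)^2}w_i\Big),\qquad k\,\partial_iT=tw_i+\Gamma'\,k\,\partial_it.$$

Also, $\partial_m=-\sum_{i\le k}\partial_i$.

Let $\gamma>-\frac12$, and assume (13) if $\gamma\le0$. Then $|\Psi'|\to L$. By (8) and (16), both expressions are bounded in absolute value by $Ku_i^{\gamma-b}$, with $b=|\gamma_-|+7\eta<\frac12$. Dominated convergence gives (14), and gives (9) with

$$J(u)=\frac{(1+\gamma)^2}{\gamma}\{u^\gamma-(1+2\gamma)u^{2\gamma}\}.$$

At $\gamma=0$ this is read as $-\log u-2$.

Finally, let $\gamma<-\frac12$, so that $\overline{w^2}\to\infty$. The identity $2M'+tM''=\Gamma''=-\overline{(1-w)^2}/t^2$ shows that $|\Psi'|\sim M''\sim\overline{w^2}/|\gamma|^3$. Since $E_iw_i^2=(w_i^2-w_i)/|t|$,

$$k\,\partial_it=\frac{(\gamma^2+o(1))w_i^2+O(w_i)}{\overline{w^2}}.$$

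The $w_i$ are nonincreasing in $i$, so $w_i\le(k/i)\overline w$ and $w_i^2\le(k/i)\overline{w^2}$. Hence $|m\,\partial_iT|\le K/u_i$. Moreover, $-\partial_mT\to(\gamma+\gamma^2)/(1+\gamma)=\gamma$. So (9) holds with $b=1+\gamma$ and $J(u)=\gamma u^\gamma$. $\square$

It remains to deal with the restriction (13). Call $z\in\{y,y^*\}$ *interior* if, for every $\varepsilon>0$,

$$\mathbb P\big(1+t(z)\{f(\varepsilon/m)-z_m\}>0\big)\to1.$$

The event here says that the fitted endpoint exceeds $Q(\varepsilon s/m)$. Since $s/m\sim1/n$, the deterministic sample at level $s_n(x)$ is interior exactly when (E) holds at $x$.

**Lemma 4.** *Consider the ML-estimator with $-\frac12<\gamma\le0$.*

(i) *Suppose that one of $y,y^*$ is interior, and that its last coordinate exceeds that of the other by at most $O(m^{-1/2})$. Then both are interior, and (11) holds.*

(ii) *For grid (a), if $\sqrt k(T(y^*)-c_n)=O_{\mathbb P}(1)$ for some constants $c_n$, then $y$ is interior.*

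**Proof.** (i) Reversing $\theta$ if necessary, suppose that $z(0)$ is interior. Then $\Delta=z_m(1)-z_m(0)\ge-Cm^{-1/2}$. Fix a small $\varepsilon>0$ and put

$$\zeta=f(2\varepsilon/m),\qquad D(\theta)=1+t(z(\theta))\{\zeta-z_m(\theta)\}.$$

With probability at least $1-2\varepsilon$, we have $z_1(\theta)\le\zeta$ for all $\theta$. On this event, $1+tE_1\ge\min(1,D)$. Since $z(0)$ is interior, (7) shows that, with probability tending to one,

$$D(0)\ge\frac{f(\varepsilon/m)-\zeta}{f(\varepsilon/m)-z_m(0)}\ge C^{-1}m^{\gamma-2\eta}.$$

As long as $D(\theta)\ge m^{\gamma-3\eta}$, condition (13) holds, so we may use (14) together with (10). Since $t/(\zeta-z_m)\to-\gamma^2$, we obtain

$$D'(\theta)=(\zeta-z_m)\big[\{(1+\gamma)(1+2\gamma)+o(1)\}\Delta+O_{\mathbb P}(m^{-1/2})\big]\ge-O_{\mathbb P}(m^{\eta-1/2}).$$

Now $\eta-\frac12<\gamma-2\eta$. By continuity, $D\ge D(0)/2$ on all of $[0,1]$, with probability at least $1-2\varepsilon-o(1)$.

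Since $\varepsilon$ is arbitrarily small, (13) holds for all $\theta$ with probability tending to one. The proof of Lemma 2 then gives (11). Likewise, $D(1)>0$ shows that $z(1)$ is interior.

(ii) Fix $\varepsilon\in(0,1)$, and obtain $y^{**}$ from $y^*$ by replacing $U_1$ with $\varepsilon U_1$. Given the other $U_i$, the variable $U_1$ is uniform on $(0,U_2)$. So the law of $y^{**}$ has density at most $1/\varepsilon$ with respect to that of $y^*$. Consequently,

$$T(y^{**})-T(y^*)=O_{\mathbb P}(m^{-1/2}).$$

Both samples satisfy (8), so the existence and uniqueness argument applies to both. In $T=\overline{\log(1+tE)}$, the term $i=1$ is $O(k^{-1}\log k)$ for each sample. The remaining terms form the same function of $t$ for both samples, and its derivative is bounded away from zero between the two roots. Hence $t(y^{**})-t(y^*)=O_{\mathbb P}(m^{-1/2})$.

We know that $1+t(y^{**})f(\varepsilon U_1)>0$. Therefore

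$$1+t(y^*)f(2\varepsilon U_1)\ge\frac{f(\varepsilon U_1)-f(2\varepsilon U_1)}{f(\varepsilon U_1)}-O_{\mathbb P}(m^{\eta-1/2}).$$

By (7), the fraction is at least $K^{-1}m^{\gamma-2\eta}$. So the left side is positive with probability tending to one. Since $mU_1=O_{\mathbb P}(1)$ and $\varepsilon$ is arbitrary, $y^*$ is interior. As $y_m^*=y_m$, part (i) shows that $y$ is interior. $\square$

**Proof of Theorem 1.** We use the construction of EFG. Let $Z_i=Q(V_i)$ and $\delta_i=\mathbb 1_{\{V_i'\le p(Z_i)\}}$, where all the $V_i$ and $V_i'$ are independent and uniform on $(0,1)$. Ordering by the $V_i$ breaks ties at random.

Define $\xi_n$ by $V_{m,n}=s_n(\xi_n)$. By Stirling's formula, the density of $\xi_n$ converges pointwise to the standard normal density. By Scheffé's lemma, it also converges in $L^1$.

(i) Fix $x$ and condition on $V_{m,n}=s=s_n(x)$. The $m-1$ smaller $V$'s are distributed as $sW_1,\dots,sW_{m-1}$, with $W_j$ independent and uniform. Denote their indicators by $\delta_j$. The pairs $(W_j,\delta_j)$ are i.i.d., with

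$$\mathbb E(\delta_j\mid W_j)=p(Q(sW_j)),\qquad\mathbb E\delta_j=P(s).$$

The estimator $\widehat\gamma$ is distributed as $T(y^*)$ for grid (a). By Lemmas 2–4, (11) applies, with $y_m^*=0$. In the integral in (11), replacing $\#\{i<m:u_i<u\}$ by $(m-1)u$ causes an error $O(m^{b-1/2})$. Also, $\widehat p$ differs from the average of the $\delta_j$ by $O(1/k)$. Hence

$$R_n-\beta_n(x)=m^{-1/2}\sum_{j<m}\big[\psi(W_j)-\mathbb E\psi(W)-\gamma_1\{\delta_j-P(s)\}\big]+o_{\mathbb P}(1). \tag{18}$$

Suppose that $\gamma_1\ne0$. The functions $w\mapsto p(Q(sw))$ are uniformly bounded, and their integrals over $(0,w)$ equal $wP(sw)\to wp$. They therefore converge weakly in $L^2(0,1)$ to the constant $p$. Since $\psi\in L^2(0,1)$,

$$\operatorname{Cov}(\psi(W_j),\delta_j)\to0,\qquad\operatorname{Var}\delta_j\to p(1-p).$$

So the variance of the summands in (18) tends to $v$. This is also true if $\gamma_1=0$. By Lindeberg's theorem, the conditional df of $R_n-\beta_n(x)$ converges to that of $\sqrt v\,N$, and the convergence is uniform because the limit is continuous. Integrating over $x$ proves (i).

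(ii) We first show that tightness of $R_n$ implies (E). Choose an increasing unbounded function $\chi\ge0$ with $\sup_n\mathbb E\chi(|R_n|)<\infty$, and fix $x$. The probability $\mathbb P(x\le\xi_n\le x+1)$ is bounded away from zero. So there are $x_n\in[x,x+1]$ for which $\mathbb E(\chi(|R_n|)\mid\xi_n=x_n)$ is bounded.

Take $s=s_n(x_n)$. Under this conditioning, both $R_n$ and $\sqrt k(\widehat p-P(s))$ are tight. Hence so is $\sqrt k(T(y^*)-\gamma_1P(s))$. By Lemma 4(ii), the deterministic sample at level $s$ is interior. The sample at level $s_n(x)\le s$ comes from a grid of type (b), and its last coordinate is not smaller. By Lemma 4(i), it is interior too. This proves (E).

Under (E), part (i) shows that $R_n$ converges in distribution if and only if $\sqrt v\,N+\beta_n(\xi)$ does, with the same limit. The normal characteristic function has no zeros, so Lévy's continuity theorem gives (ii).

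(iii) Take $s=s_n$ and grid (b) with $x_n=x$. Then $T(y^*)=T_k(s_n(x))$ and

$$\sqrt m\,y_m^*=-(1+o(1))(q_n(x)+x).$$

By (15), the integral in (11) tends to $-\kappa x$. If $\gamma_1\ne0$, the definition of $P$ gives

$$\sqrt m\,\{P(s_n(x))-P(s_n)\}=d_n(x)-x\{P(s_n(x))-p\}=d_n(x)+o(1). \tag{19}$$

Hence, whenever (11) applies,

$$\beta_n(x)=\beta_n(0)+(\kappa+o(1))q_n(x)-\gamma_1d_n(x)+o(1). \tag{20}$$

Note that $d_n$ is Lipschitz with constant 1, that $q_n(x)+x$ is nondecreasing, and that both functions vanish at $0$.

Assume (2), (3) and (E) at $0$. By (3), $q_n(x)$ is bounded for each $x$. Lemma 4(i), where it is needed, gives (E) and (20) for all $x$. So $\beta_n(x)\to\lambda$ for all $x$, and (ii) gives the normal limit.

Conversely, let $R_n\xrightarrow{d}\mathcal N(\lambda,v)$. Then (E) holds by (ii). So (20) holds: where Lemma 4(i) is needed, apply it starting from the sample with the smaller last coordinate. Every subsequence has a further subsequence along which $\beta_n\to\lambda$ almost everywhere, and we work along the latter.

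Take points of convergence $x<0<x'$. By (20) and $\kappa\ne0$, the sum

$$(1+o(1))q_n(x')+(1+o(1))(-q_n(x))$$

is bounded. Both terms are bounded below, so both are bounded. By monotonicity, $q_n$ is bounded on compact sets. Therefore

$$\widetilde\beta_n:=\beta_n(0)+\kappa q_n-\gamma_1d_n\to\lambda\quad\text{almost everywhere.}$$

The functions $\widetilde\beta_n(x)/\kappa+(1+|\gamma_1/\kappa|)x$ are nondecreasing, and their limit is continuous. So the convergence holds at every $x$. Taking $x=0$ gives (2), and (3) follows. $\square$

**Proof of Corollary 1.** The proof of Theorem 1 also applies to the $Z$-sample regarded as uncensored, with $\delta\equiv1$ and $\gamma_1=\gamma$. So the hypothesis gives (E), and it gives $\sqrt k(T_k(s_n(\xi))-\gamma)\to\alpha$ in probability. By Theorem 1(ii), the stated limit holds if and only if $\sqrt k(P(s_n(\xi))-p)\to\alpha_2$ in probability. By (19) and the Lipschitz property of $d_n$, this is equivalent to (5). $\square$

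**Proof of Corollary 2.** The function $P$ is unchanged by increasing transformations of the data, so it suffices to consider case 1. Let $s=s_n(x)$ and $t=Q(s)$, so that $t\sim t_n$. Put

$$I(s)=\int_0^1\log\frac{Q(su)}{Q(s)}\,du=\frac1s\,\mathbb E[\log(Z/t);Z>t].$$

Let $d\Lambda=dF/\overline F(\cdot-)$. By Fubini's theorem,

$$\mathbb P(\delta=1,Z>t)=\int_{(t,\infty)}\overline H(z-)\,d\Lambda(z)=\mathbb E[\Lambda(Z)-\Lambda(t);Z>t]. \tag{21}$$

The convergence in (6) is locally uniform, and $|A_1|$ is regularly varying with index $\rho_1$. For large $t$, the ratio in (6) is bounded in absolute value by $Cy^\eta$ on $y\ge1$; see de Haan and Ferreira (2006), Appendix B.2. In particular, the jumps of $\Lambda$ satisfy $\Delta\Lambda(z)=o(A_1(z))$.

The left side of (21) differs from $sP(s)$ by at most $\overline H(t-)\Delta\Lambda(t)$. Replacing $\Lambda$ by $-\log\overline F$ changes the right side by $O(\mathbb E[\Delta\Lambda(Z);Z>t])$. Both errors are $o(sA_1(t))$.

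Now $-\log\overline F(z)=\gamma_1^{-1}\log z-\log\ell_1(z)$. Given $Z>t$, the variable $Z/t$ has limiting survival function $y^{-1/\gamma}$. Dominated convergence therefore yields

$$P(s)=\frac{I(s)}{\gamma_1}-\Big(\frac{\gamma}{1-\rho_1\gamma}+o(1)\Big)A_1(t_n). \tag{22}$$

For the Hill estimator, $T_k(s)$ is, up to the factor $m/k$, a Riemann sum for $I(s)$. By monotonicity and (7),

$$T_k(s)=I(s)+O(k^{\eta-1}). \tag{23}$$

So $\beta_n(x)\to\gamma_1\gamma\lambda_1/(1-\rho_1\gamma)$ for every $x$. Theorem 1(ii) now gives (b).

Under (6) for $j=2$, formula (22) also holds for $1-P(s)$, with $\gamma_2,\rho_2,A_2$ in place of $\gamma_1,\rho_1,A_1$. Ties do not affect this, since $\mathbb P(X=Y>t)=o(sA_2(t))$. Now write $P-p=(1-p)P-p(1-P)$. The terms in $I(s)$ cancel, because $(1-p)/\gamma_1=p/\gamma_2$. Thus $\sqrt k(P(s_n(x))-p)\to\alpha_2$ for every $x$. By (19), this gives (5). $\square$

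## 3. Examples

In this section we give five examples that are outside the scope of the theorem of EFG. Except in Example 4, we use the Hill estimator, for which $\beta_n$ can be computed from (23).

**Example 1.** *Burr censored by Burr.*

The first simulation of EFG has

$$\overline F(z)=\frac{10}{10+z^4},\qquad\overline G(z)=\Big(\frac{10}{10+z}\Big)^{1/2},$$

so that $\gamma=\frac29$. The conditions of EFG, and those of Brahimi *et al.* (2015), require $k=O(n^{4/13})$. Here $A_1(t)=40t^{-4}$, and Corollary 2(b) allows $k\sim Cn^{16/25}$. The rate established for this estimator thus improves from $n^{-2/13}$ to $n^{-8/25}$.

**Example 2.** *Rounded data.*

Let $X$ and $Y$ be standard Pareto variables with extreme value indices $\gamma_1$ and $\gamma_2$, both rounded up to an integer. Then $Q(s)=\lceil s^{-\gamma}\rceil$, and we may take $a(s)=\gamma s^{-\gamma}$. Also, $p(j)=p+O(1/j)$, so $d_n\to0$.

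The quantity $q_n(x)+x$ is an integer multiple of $\sqrt m\,s_n^\gamma/\gamma$. So (3) forces $\sqrt k\,s_n^\gamma\to0$. Conversely, this condition gives $\beta_n\to0$, because $I(s)-\gamma$ and $P(s)-p$ are both $O(s^\gamma)$. Hence $R_n$ has a normal limit with variance $v$ if and only if

$$k=o(n^{2\gamma/(1+2\gamma)}).$$

**Example 3.** *Oscillating censoring.*

Let $0<\epsilon<\min(p,1-p)$ and $p(z)=p+\epsilon\sin(z^{1/(2\gamma)})$. Give $F$ and $G$ the hazard rates $p(z)/(\gamma z)$ and $(1-p(z))/(\gamma z)$ on $[1,\infty)$. Then $Q(s)=s^{-\gamma}$ and we are in case 1, although $p(z)$ has no limit. Integration by parts gives

$$P(s)-p=2\epsilon\sqrt s\cos(s^{-1/2})+O(s).$$

If $k=o(\sqrt n)$, then $\beta_n\to0$, and so $R_n\xrightarrow{d}\mathcal N(0,v)$.

Now choose $k\sim\sqrt n$ such that $s_n^{-1/2}\to0$ modulo $2\pi$. Then $\beta_n(x)\to-2\epsilon\gamma_1\cos(x/2)$. The $Z$-sample is exactly Pareto and the bias condition (2) holds, but the limit law is not normal.

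**Example 4.** *Asymptotically complete censoring.*

Let $\overline F(z)=z^{-1/\gamma_1}$, and choose $G$ such that $\overline H(z)=\exp(-\log^2z)$ for large $z$. Then $\gamma_2=\gamma=p=0$. With $r=\log(1/s)$,

$$\log\frac{Q(su)}{Q(s)}=\frac{-\log u+O(r^{-1}\log^2u)}{2\sqrt r}.$$

By (21), $\gamma_1P(s)=I(s)\sim1/(2\sqrt r)$. For the moment estimator, the display gives $T_k(s)=I(s)+O(1/r)+o(k^{-1/2})$. Hence, if $k=o(\log^2n)$,

$$\sqrt k\,\widehat p\,(\widehat\gamma^{(c)}-\gamma_1)\xrightarrow{d}\mathcal N(0,1).$$

If also $k/\log n\to\infty$, then $\sqrt k\,\widehat p\to\infty$ in probability. The adapted estimator is then consistent and asymptotically normal, although the proportion of uncensored extremes tends to zero.

**Example 5.** *Every law in Theorem 1(ii) occurs.*

Fix $\gamma>0$, $p\in(0,1)$ and a law $\mu$. Choose a nondecreasing function $h$ such that $\gamma h(\xi)$ has law $\mu$. By truncation and linear interpolation, choose Lipschitz functions $h_j$ with the following properties:

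- $|h_j|\le\log j$ and $h_j'\ge-\frac12$;
- $h_j$ vanishes outside $[-3\log j,3\log j]$;
- $h_j(x_j)\to h(x)$ whenever $x_j\to x$ and $h$ is continuous at $x$.

Take $j_0$ so large that the terms of the following sum have disjoint supports, and put

$$\omega(s)=\sum_{j\ge j_0}j^{-2}h_j\big(j^2\log(js)\big),\qquad Q(s)=s^{-\gamma}e^{-\gamma\omega(s)}.$$

Then $Q$ is the tail quantile function of an absolutely continuous df $H$ with $\overline H(z)\sim z^{-1/\gamma}$. Let $\overline F=\overline H^{\,p}$ and $\overline G=\overline H^{\,1-p}$. We are in case 1, with $p(\cdot)\equiv p$.

Take $j=\lfloor n^{1/5}\rfloor$ and $m=\lfloor n/j\rfloor$. For $s=s_n(x)$, we have $\sqrt k\sim j^2$, $j^2\log(js)\to x$ and

$$I(s)-\gamma=\gamma\omega(s)-\frac\gamma s\int_0^s\omega(u)\,du=\gamma\omega(s)+O(j^{-3}\log^2j).$$

So $\beta_n(x)\to\gamma h(x)$ almost everywhere, and $R_n\xrightarrow{d}\mathcal N(0,v)*\mu$.

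## References

Beirlant, J., Guillou, A., Dierckx, G. and Fils-Villetard, A. (2007). Estimation of the extreme value index and extreme quantiles under random censoring. *Extremes* **10** 151–174.

Beirlant, J., Vynckier, P. and Teugels, J.L. (1996). Excess functions and estimation of the extreme-value index. *Bernoulli* **2** 293–318.

Beirlant, J., Worms, J. and Worms, R. (2019). Estimation of the extreme value index in a censorship framework: Asymptotic and finite sample behavior. *J. Statist. Plann. Inference* **202** 31–56.

Bladt, M. and Rodionov, I. (2023). Censored extreme value estimation. arXiv:2312.10499.

Brahimi, B., Meraghni, D. and Necir, A. (2015). Gaussian approximation to the extreme value index estimator of a heavy-tailed distribution under random censoring. *Math. Methods Statist.* **24** 266–279.

Csörgő, S. and Mason, D.M. (1985). Central limit theorems for sums of extreme values. *Math. Proc. Cambridge Philos. Soc.* **98** 547–558.

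Csörgő, S. and Viharos, L. (1995). On the asymptotic normality of Hill's estimator. *Math. Proc. Cambridge Philos. Soc.* **118** 375–382.

de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. New York: Springer.

Dekkers, A.L.M., Einmahl, J.H.J. and de Haan, L. (1989). A moment estimator for the index of an extreme-value distribution. *Ann. Statist.* **17** 1833–1855.

Drees, H. (1998). On smooth statistical tail functionals. *Scand. J. Statist.* **25** 187–210.

Drees, H., Ferreira, A. and de Haan, L. (2004). On maximum likelihood estimation of the extreme value index. *Ann. Appl. Probab.* **14** 1179–1201.

Einmahl, J.H.J., Fils-Villetard, A. and Guillou, A. (2008). Statistics of extremes under random censoring. *Bernoulli* **14** 207–227.

Grimshaw, S.D. (1993). Computing maximum likelihood estimates for the generalized Pareto distribution. *Technometrics* **35** 185–191.

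Hill, B.M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* **3** 1163–1174.

Necir, A., Guesmia, N.E. and Meraghni, D. (2026). Weighted and truncated tail index estimation under random censoring: A unified full-range framework. arXiv:2605.13650.

Segers, J. (2001). Residual estimators. *J. Statist. Plann. Inference* **98** 15–27.

Zhou, C. (2009). Existence and consistency of the maximum likelihood estimator for the extreme value index. *J. Multivariate Anal.* **100** 794–815.

Zhou, C. (2010). The extent of the maximum likelihood estimator for the extreme value index. *J. Multivariate Anal.* **101** 971–983.
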